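\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\leqF}{\leq_F}
\newcommand{\leqM}{\leq_M}
\newcommand{\Fsupp}{\mathrm{supp}_F}
\newcommand{\Msupp}{\mathrm{supp}_M}
\newcommand{\des}{\mathrm{Des}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\zig}{\mathsf{N}}
\newcommand{\twotwo}{\mathbf{2}+\mathbf{2}}

\begin{document}

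\title[$P$-partition positivity for interval orders]{Positivity among the $P$-partition generating functions of interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesnevich and McNamara characterized $F$-positivity of a difference of $(P,\om)$-partition enumerators for naturally labeled posets of Greene shape $(k,1)$, and for naturally labeled caterpillar posets with spines of equal length. We characterize it for all pairs of naturally labeled interval orders, and more generally for interval orders with a fair assignment of strict and weak edges. In this class, $F$-positivity is equivalent to containment of $F$-supports, and to a condition on intervals that a greedy procedure tests in polynomial time. The equivalence with support containment fails if only one of the two posets is an interval order, and it fails in every larger class closed under induced subposets. We also give a criterion for caterpillar-like posets whose common spine has both kinds of edges.
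\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many problems in algebraic combinatorics ask when the difference of two generating functions has non-negative coefficients in a preferred basis. The best-known instance is Schur-positivity for differences of skew Schur functions. A skew Schur function is a special case of the enumerator $K_P$ of Stanley's $(P,\om)$-partitions \cite{Sta72}, and the natural basis for $K_P$ consists of Gessel's fundamental quasisymmetric functions \cite{Ges84}. For labeled posets $P$ and $Q$, one writes $P\leqF Q$ when $K_Q-K_P$ is $F$-positive, that is, has non-negative coefficients in this basis. This says that each descent set occurs at least as often among the linear extensions of $Q$ as among those of $P$. A weaker relation is $F$-support containment, which asks only that each descent set occurring for $P$ also occur for $Q$.

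Lam and Pylyavskyy \cite{LaPy08} proved inequalities of this kind for products of enumerators, and McNamara \cite{McN14} examined them for skew shapes. The general study of $\leqF$ was begun by Lesnevich and McNamara \cite{LeMc22}. They obtained a complete answer for two families of naturally labeled posets, each built from a chain, the \emph{spine}, with further elements, the \emph{feet}, attached to it. These are the posets of Greene shape $(k,1)$, which have one foot, and the caterpillar posets with a given spine length, in which each foot is attached by at most one edge \cite[Theorems~6.1 and~6.2]{LeMc22}. In both families, $F$-positivity turns out to be equivalent to support containment. They asked for larger families with a complete answer, proposing the ``caterpillar-like'' posets in which a foot may be attached both above and below, and they asked about mixing strict and weak edges \cite[Section~7, Problem~3]{LeMc22}. Much more is known about the equality $K_P=K_Q$ \cite{AAM24,ADM23,LiWe20,McWa14}, but we know of no published extension of these two theorems on inequalities.

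All the posets in these families are \emph{interval orders}, and we show that a complete answer exists in that generality. We allow any \emph{fair} labeling, meaning that the edges going up from any one element are all weak or all strict, and likewise for the edges going down. Natural labelings are fair. Our main result, Theorem~\ref{thm:main}, states that for any two fair interval orders of the same size, $F$-positivity is equivalent to support containment, and that both are decided by counting intervals. No spine is required, and the two posets may have different heights.

One might hope for the same equivalence without the hypotheses, but Proposition~\ref{pro:sharp} shows that this is false. Even for natural labelings, neither $P$ nor $Q$ can be allowed to be an arbitrary poset. In fact, the interval orders form the largest class that contains the caterpillars, is closed under induced subposets, and satisfies the equivalence for natural labelings. The equivalence also fails for arbitrary labelings of caterpillars.

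Section~\ref{sec:prelim} sets up notation and encodes fair interval orders by diagrams of intervals. In Section~\ref{sec:nec}, we derive a condition on these diagrams from support containment. Section~\ref{sec:ops} presents three operations on diagrams that move upward in the $F$-positivity order. The two halves are combined in Section~\ref{sec:classes}, where we also treat semiorders, and caterpillar-like posets with a mixed spine and weak legs, whose labelings need not be fair. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We begin with the standard notions, for which \cite[Section~2]{LeMc22} gives more detail, and then introduce the diagrams used in the rest of the paper.

\subsection{Labeled posets and descent words}

Let $P$ be a poset with $n\geq1$ elements. A \emph{labeling} is a bijection $\om:P\to[n]=\{1,\dots,n\}$. An \emph{edge} is a cover relation $x\prec y$. It is \emph{weak}, with sign $+1$, if $\om(x)<\om(y)$, and \emph{strict}, with sign $-1$, otherwise. We set
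\[
K_P=\sum_p\ \prod_{x\in P}X_{p(x)},
\]
where $p$ runs over the maps from $P$ to the positive integers that increase weakly along weak edges and strictly along strict edges. Only the signs of the edges affect $K_P$. We therefore omit $\om$ from the notation, and we freely replace it by any labeling that gives the same signs. Isomorphisms of labeled posets are poset isomorphisms that preserve signs. The labeling is \emph{natural} if all edges are weak, and $\overline P$ denotes $P$ with all signs reversed.

For $S\subseteq[n-1]$, let $M_S$ be the sum of the monomials $X_{i_1}\cdots X_{i_n}$ with $i_1\leq\dots\leq i_n$ in which $i_j<i_{j+1}$ exactly when $j\in S$. Let $F_S=\sum_{T\supseteq S}M_T$. The relations $P\leqF Q$ and $P\leqM Q$ mean that $K_Q-K_P$ has non-negative coefficients in the $F$-basis and the $M$-basis, respectively. The supports $\Fsupp(P)$ and $\Msupp(P)$ consist of the sets indexing the nonzero coefficients of $K_P$. Whenever we compare two posets, both have $n$ elements.

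A linear extension $\pi=(\pi_1,\dots,\pi_n)$ has $n-1$ \emph{steps}, and the sign of step $s$ is the sign of $\om(\pi_{s+1})-\om(\pi_s)$. The sequence of these signs is the \emph{word} of $\pi$, and $\des(\pi)$ is the set of steps of sign $-1$. Let $\Lin(P)$ be the set of linear extensions.

\begin{theorem}[\cite{Ges84,Sta72}]\label{thm:expansion}
For any labeled poset, $K_P=\sum_{\pi\in\Lin(P)}F_{\des(\pi)}$.
\end{theorem}

Thus $\Fsupp(P)\subseteq\Fsupp(Q)$ says that every word of $P$ is a word of $Q$. Also, removing order relations while keeping the labeling fixed moves a poset weakly upward in $\leqF$. We will use the next two facts throughout.

\begin{lemma}\label{lem:steps}
Let $P$ be a labeled poset and let $\eps\in\{\pm1\}$.
\begin{enumerate}
\item If $x\prec y$ has sign $\eps$, then every linear extension has a step of sign $\eps$ between $x$ and $y$.
\item If $T$ is a difference of two order ideals and contains no edge of sign $\eps$, then $T$ has a linear extension with no step of sign $\eps$.
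\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $\om(y)-\om(x)$ is the sum of the label differences over the steps from $x$ to $y$. For (b), comparable elements of $T$ are joined by a chain of edges inside $T$. So we may sort $T$ by label, in decreasing order if $\eps=+1$ and in increasing order otherwise.
\end{proof}

\begin{lemma}\label{lem:natural}
For naturally labeled $P$ and $T\subseteq[n-1]$, the following are equivalent: $[n-1]\setminus T\in\Fsupp(P)$; $T\in\Msupp(\overline P)$; some linear extension of $P$ breaks into antichains when cut at the steps in $T$.
\end{lemma}

\begin{proof}
The last two statements are equivalent by the definition of $K_{\overline P}$. The first implies the last because a decreasing run in a linear extension is an antichain. Conversely, given the antichains $A_1,\dots,A_m$, assign the smallest labels to $A_1$, the next smallest to $A_2$, and so on. This labeling is natural, and listing each $A_i$ in decreasing order gives descent set $[n-1]\setminus T$.
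\end{proof}

\subsection{Fair interval orders}

Write $D(x)$ and $U(x)$ for the sets of elements strictly below and strictly above $x$. A poset is an \emph{interval order} if the sets $D(x)$ are totally ordered by inclusion. Equivalently, it has no induced subposet $\twotwo$, the disjoint union of two 2-element chains; equivalently, it is a family of real intervals ordered from left to right \cite{Fis85}.

We call a labeled poset \emph{fair} if, for each $x$, all edges $x\prec y$ have a common sign and all edges $z\prec x$ have a common sign. These two signs may differ. For rooted trees, this is the notion of fairness introduced by Aval, Djenabou and McNamara \cite{ADM23}.

\begin{definition}\label{def:diagram}
A \emph{diagram} of length $h\geq1$ on a set $P$ consists of signs $\eps_1,\dots,\eps_{h-1}\in\{\pm1\}$ and, for each $x\in P$, an interval $[a(x),b(x)]$ with integer endpoints $0\leq a(x)<b(x)\leq h$. Putting $\eps_0=\eps_h=0$, we require that some element have interval $[g-1,g]$ whenever $\eps_{g-1}\neq\eps_g$.
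\end{definition}

The integers $0,\dots,h$ are the \emph{points} of the diagram, and $1,\dots,h-1$ are its \emph{inner} points. For points $f$ and $g$, let
\[
\rho(f,g)=\#\{x : f\leq a(x)\text{ and }b(x)\leq g\}.
\]
This counts the intervals contained in $[f,g]$, and is $0$ if $g\leq f$. Definition~\ref{def:diagram} gives
\begin{equation}\label{equ:constant}
f\leq g\text{ and }\rho(f,g)=0\quad\Longrightarrow\quad\eps_f=\eps_{f+1}=\dots=\eps_g.
\end{equation}
In particular, $\rho(0,g)\geq1$ and $\rho(g,h)\geq1$ for every inner point $g$.

A diagram orders $P$ by setting $x<y$ when $b(x)\leq a(y)$. Such a relation is an edge exactly when $\rho(b(x),a(y))=0$. By \eqref{equ:constant}, all points of $[b(x),a(y)]$ then have the same sign, and we give that sign to the edge. The next lemma shows that these signs come from a labeling. The freedom to choose $t$ will matter in Section~\ref{sec:ops}.

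\begin{lemma}\label{lem:labels}
Given a diagram and $t\in\frac12\mathbb Z$ with $0<t<h$, define
\[
v_t(x)=\begin{cases}
-\eps_{b(x)}\bigl(t-b(x)+\frac12\bigr)&\text{if }b(x)\leq t,\\
0&\text{if }a(x)<t<b(x),\\
\eps_{a(x)}\bigl(a(x)-t+\frac12\bigr)&\text{if }t\leq a(x).
\end{cases}
\]
Any labeling that sorts the elements by increasing $v_t$, with ties broken arbitrarily, gives each edge the sign prescribed by the diagram.
\end{lemma}

\begin{proof}
Let $x\prec y$ have sign $\eps=\eps_{b(x)}=\eps_{a(y)}$. We check that $v_t(y)-v_t(x)$ has sign $\eps$. If $b(y)\leq t$, then $|v_t(x)|>|v_t(y)|$ and $v_t(x)$ has sign $-\eps$. If $t\leq a(x)$, then $|v_t(y)|>|v_t(x)|$ and $v_t(y)$ has sign $\eps$. Otherwise $a(x)<t<b(y)$, so $\eps v_t(x)\leq0\leq\eps v_t(y)$. The two values are not both zero because $b(x)\leq a(y)$.
\end{proof}

\begin{proposition}\label{pro:canonical}
A labeled poset arises from a diagram if and only if it is a fair interval order.
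\end{proposition}

\begin{proof}
In a diagram, $D(y)$ grows with $a(y)$. The edges going up from $x$ have sign $\eps_{b(x)}$, and those going down have sign $\eps_{a(x)}$. This proves one direction.

Conversely, let $\emptyset=D_0\subsetneq\dots\subsetneq D_{h-1}$ be the distinct sets $D(x)$ of a fair interval order, and put $D_h=P$. Define $a(x)$ by $D(x)=D_{a(x)}$, and let $b(x)$ be the least $g$ with $x\in D_g$. Then $x<y$ if and only if $b(x)\leq a(y)$, and in particular $a(x)<b(x)$. Every point other than $h$ is a left endpoint, and every point other than $0$ is a right endpoint.

For each inner point $g$, choose $x_g$ and $y_g$ with $b(x_g)=g=a(y_g)$, and let $\eps_g$ be the sign of the edge $x_g\prec y_g$. If $x\prec y$ and $b(x)\leq g\leq a(y)$, then also $x\prec y_g$. Fairness at $x$ and at $y_g$ shows that $x\prec y$ has sign $\eps_g$. Finally, suppose that no element has interval $[g-1,g]$. Then $1<g<h$ and $x_{g-1}\prec y_g$, so $\eps_{g-1}=\eps_g$.
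\end{proof}

We call the diagram just constructed \emph{canonical}; without the signs, it is the usual minimal representation of an interval order \cite{Fis85}. Its length is at most $n$. In it, $\rho(0,g)$ strictly increases with $g$, and $\rho(g,h)$ strictly decreases. Two examples appear in Figure~\ref{fig:diagrams}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.7,el/.style={draw,circle,inner sep=2pt}]
\begin{scope}
\node[el] (p1) at (0,0) {}; \node[el] (p2) at (0,0.8) {};
\node[el] (p3) at (0,1.6) {}; \node[el] at (0.8,0.8) {};
\draw (p1)--(p2)--(p3);
\foreach \g in {0,1,2,3} {\draw[dotted] (2+\g,0.2)--(2+\g,1.7); \node at (2+\g,-0.15) {$\g$};}
\draw[very thick] (2.08,0.6)--(2.92,0.6) (3.08,0.6)--(3.92,0.6) (4.08,0.6)--(4.92,0.6) (2.08,1.3)--(4.92,1.3);
\node at (2.5,-1) {$P$};
\end{scope}
\begin{scope}[xshift=8cm]
\node[el] (q1) at (0,0.2) {}; \node[el] (q2) at (1,0.2) {};
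\node[el] (q3) at (0,1.4) {}; \node[el] (q4) at (1,1.4) {};
\draw (q1)--(q3)--(q2)--(q4);
\foreach \g in {0,1,2,3} {\draw[dotted] (2+\g,0.2)--(2+\g,1.7); \node at (2+\g,-0.15) {$\g$};}
\draw[very thick] (2.08,0.6)--(2.92,0.6) (3.08,0.6)--(4.92,0.6) (2.08,1.3)--(3.92,1.3) (4.08,1.3)--(4.92,1.3);
\node at (2.5,-1) {$Q=\zig$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Two naturally labeled interval orders and their canonical diagrams. All inner points have sign $+1$.}
\label{fig:diagrams}
\end{figure}

\section{Necessary conditions}\label{sec:nec}

Fix fair interval orders $P$ and $Q$, with any choice of diagrams. We distinguish their data by writing $h_P$, $\eps^P$, $\rho_P$ and so on. Our aim in this section is to show that support containment forces the existence of the following kind of map.

\begin{definition}\label{def:comparison}
A \emph{comparison map} from $Q$ to $P$ is a weakly increasing map $\psi:\{0,\dots,h_Q\}\to\{0,\dots,h_P\}$ with $\psi(0)=0$ and $\psi(h_Q)=h_P$ such that, for all points $f$ and $g$ of $Q$,
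\[
\eps^P_{\psi(g)}=\eps^Q_g\qquad\text{and}\qquad\rho_Q(f,g)\leq\rho_P(\psi(f),\psi(g)).
\]
\end{definition}

There is an obvious candidate, which we call the \emph{greedy map}. Put $\psi(0)=0$ and $\psi(h_Q)=h_P$. For $g=1,\dots,h_Q-1$ in turn, let $\psi(g)$ be the least point $\gamma$ of $P$ such that
\begin{equation}\label{equ:greedy}
\eps^P_\gamma=\eps^Q_g\qquad\text{and}\qquad\rho_Q(f,g)\leq\rho_P(\psi(f),\gamma)\quad\text{for all }f<g.
\end{equation}
If there is no such point, put $\psi(g)=h_P$.

\begin{proposition}\label{pro:necessary}
If $\Fsupp(P)\subseteq\Fsupp(Q)$, then the greedy map is a comparison map.
\end{proposition}

The proof develops the greedy idea behind the jump sequences of \cite{LeMc22,McWa14} and the jump pairs of \cite{LiWe20}. That interval orders respond well to greedy methods is familiar from scheduling \cite{PaYa79}. We first record what the diagram of $Q$ says about its words.

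\begin{lemma}\label{lem:cuts}
For each $\pi\in\Lin(Q)$ there are integers $s_0,\dots,s_{h_Q}$, with $s_0=0$ and $s_{h_Q}=n$, such that
\begin{enumerate}
\item for each inner point $g$, step $s_g$ of $\pi$ has sign $\eps^Q_g$;
\item $s_g-s_f\geq\rho_Q(f,g)$ whenever $\rho_Q(f,g)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be an inner point. Let $x$ be the last element of $\pi$ with $b(x)\leq g$, and let $y$ be the first with $a(y)\geq g$. Then $x<y$. An element with interval inside $[b(x),g]$ would come after $x$, so there is none, and $\eps^Q_{b(x)}=\eps^Q_g$ by \eqref{equ:constant}. Choose $z$ with $x\prec z\leq y$. This edge has sign $\eps^Q_g$, so Lemma~\ref{lem:steps}(a) gives a step $s_g$ of that sign between $x$ and $y$.

The first $s_g$ entries of $\pi$ include every element with right endpoint at most $g$, and no element with left endpoint at least $g$. The same holds for $g=0$ and $g=h_Q$. Hence the elements counted by $\rho_Q(f,g)$ occupy positions greater than $s_f$ and at most $s_g$.
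\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:necessary}]
Fix labelings of $P$ and $Q$, and fix numbers $s_g(\pi)$ as in Lemma~\ref{lem:cuts} for each $\pi\in\Lin(Q)$. Let $\psi$ be the greedy map, and consider the order ideals
\[
E_g=\{x\in P: a(x)<\psi(g)\}.
\]
We claim that, for each $g<h_Q$, there is a linear extension $\lambda_g$ of $E_g$ with the following property: if $\pi\in\Lin(Q)$ has the same word as a linear extension of $P$ beginning with $\lambda_g$, then $s_g(\pi)\geq|E_g|$.

For $g=0$ the ideal is empty. Let $g$ be an inner point and assume the claim for all smaller points. Write $\eps=\eps^Q_g$ and $\gamma=\psi(g)$. Let $\gamma'$ be the largest point of $P$ less than $\gamma$ with sign $\eps$, or $0$ if there is none. There is an $f<g$ with
\begin{equation}\label{equ:short}
\rho_P(\psi(f),\gamma')<\rho_Q(f,g).
\end{equation}
Indeed, if $\gamma'=0$ we may take $f=0$, and otherwise $\gamma'$ has the right sign but fails \eqref{equ:greedy}. Now $\rho_Q(f,g)\geq1$, and either $\gamma$ satisfies \eqref{equ:greedy} or $\gamma=h_P$. In both cases $\psi(f)\leq\gamma$, so $E_f\subseteq E_g$.

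Split $E_g\setminus E_f$ into the set $S$ of elements with $b(x)\leq\gamma'$ and the set $T$ of the others. Then $E_f\cup S$ is an order ideal, and $|S|<\rho_Q(f,g)$ by \eqref{equ:short}. An edge $x\prec y$ inside $T$ satisfies $\gamma'<b(x)\leq a(y)<\gamma$, so its sign is not $\eps$. Let $\lambda_g$ consist of $\lambda_f$, then any linear extension of $S$, and then a linear extension of $T$ with no step of sign $\eps$, as provided by Lemma~\ref{lem:steps}(b).

For $\pi$ as in the claim, induction and Lemma~\ref{lem:cuts}(b) give
\[
s_g(\pi)\geq s_f(\pi)+\rho_Q(f,g)\geq|E_f|+|S|+1.
\]
By the choice of $\lambda_g$, none of the steps $|E_f|+|S|+1,\dots,|E_g|-1$ has sign $\eps$. Step $s_g(\pi)$ does have sign $\eps$, so $s_g(\pi)\geq|E_g|$. This proves the claim.

Now let $g<h_Q$, and complete $\lambda_g$ to a linear extension of $P$. By support containment, some $\pi\in\Lin(Q)$ has the same word. Therefore
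\begin{equation}\label{equ:end}
1\leq\rho_Q(g,h_Q)\leq n-s_g(\pi)\leq n-|E_g|=\rho_P(\psi(g),h_P).
\end{equation}
In particular $\psi(g)\neq h_P$, so $\psi(g)$ satisfies \eqref{equ:greedy} for every inner point $g$. Together, \eqref{equ:greedy} and \eqref{equ:end} give both displayed conditions of Definition~\ref{def:comparison}.

It remains to check that $\psi(g-1)\leq\psi(g)$ when $g-1$ and $g$ are inner points. If their signs differ, then $\rho_Q(g-1,g)\geq1$, which forces $\psi(g-1)<\psi(g)$. If their signs agree, then $\psi(g)$ satisfies the conditions defining $\psi(g-1)$, because $\rho_Q(f,g-1)\leq\rho_Q(f,g)$.
\end{proof}

\section{Operations on intervals}\label{sec:ops}

We turn to ways of producing inequalities. Consider the following two \emph{moves} on a multiset of intervals, all with integer endpoints in $[0,h]$ and positive length.
\begin{itemize}
\item \emph{Enlargement}: replace an interval $[a,b]$ by one that properly contains it.
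\item \emph{Crossing}: replace $[a,b]$ and $[a',b']$, where $a'<a<b<b'$, by $[a,b']$ and $[a',b]$.
\end{itemize}
In both cases we call $[a,b]$ the \emph{core} of the move. Every interval removed or created by a move contains its core.

\subsection{The order generated by the moves}

For a multiset $\A$ of intervals, let $\rho_\A(f,g)$ count those contained in $[f,g]$, as before. The crossing above lowers $\rho_\A(f,g)$ by $1$ when
\begin{equation}\label{equ:rectangle}
a'<f\leq a\qquad\text{and}\qquad b\leq g<b',
\end{equation}
and leaves its other values unchanged. The next lemma is a variant of the standard rank criterion for Bruhat order \cite[Theorem~2.1.5]{BjBr05}, and its proof follows the usual pattern.

\begin{lemma}\label{lem:bruhat}
Let $\A$ and $\B$ be multisets of equally many intervals. If $\rho_\A\geq\rho_\B$ pointwise, then $\A$ can be turned into $\B$ by a sequence of moves. Every multiset $\A'$ along the way satisfies $\rho_{\A'}\geq\rho_\B$.
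\end{lemma}

\begin{proof}
Put $\delta=\rho_\A-\rho_\B$. Every move lowers the sum of the values of $\delta$. So it suffices, when $\A\neq\B$, to find one move that keeps $\delta\geq0$. Removing a common interval does not change $\delta$, and we may assume that there is none.

Choose $[a,b]\in\B$ with $b$ minimal and, subject to this, $a$ maximal. Then $\rho_\B(f,g)=0$ if $g<b$, and also if $g=b$ and $f>a$. If some interval of $\A$ ends before $b$, enlarge it to end at $b$. This changes $\rho_\A(f,g)$ only for $g<b$, so it keeps $\delta\geq0$.

Suppose then that no interval of $\A$ ends before $b$. Since $\rho_\A(a,b)\geq1$ and $[a,b]\notin\A$, there is an interval $[c,b]\in\A$ with $c>a$. Take the least such $c$. We have $\delta(f,b)>0$ for $a<f\leq c$. If $\delta(f,g)>0$ for all such $f$ and all $g\geq b$, we may enlarge $[c,b]$ to $[a,b]$.

Otherwise, take the least $g_0>b$ such that $\delta(f_0,g_0)=0$ for some $f_0$ with $a<f_0\leq c$. Consider the intervals with left endpoint in $[a,f_0)$. Of those that end at or before $g_0$, the multiset $\A$ has at least as many as $\B$, since the difference is $\delta(a,g_0)-\delta(f_0,g_0)\geq0$. Of those that end at or before $b$, it has none, whereas $\B$ has $[a,b]$. Hence $\A$ contains an interval $[a',b']$ with $a\leq a'<f_0\leq c$ and $b<b'\leq g_0$. Cross it with $[c,b]$. By \eqref{equ:rectangle}, this lowers $\delta(f,g)$ by $1$ only at pairs with $a<f\leq c$ and $b\leq g<g_0$, where $\delta$ is positive.
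\end{proof}

\subsection{The moves and \texorpdfstring{$F$}{F}-positivity}

A crossing does not simply remove order relations, so it calls for an injection of linear extensions. The following one is in the spirit of cell transfer \cite{LaPy08}, and applies to any labeled poset.

\begin{lemma}\label{lem:exchange}
Let $P$ and $P'$ be posets on the same set, with the same labeling. Let $x$ and $y$ have consecutive labels and be incomparable in both. Suppose that $D(x)\subseteq D(y)$ and $U(x)\subseteq U(y)$ in $P$, and that $P'$ differs from $P$ only in that the sets of elements above $x$ and above $y$ are interchanged. Then $P\leqF P'$.
\end{lemma}

\begin{proof}
Throughout, $D$ and $U$ refer to $P$. Let $\pi\in\Lin(P)$. If $x$ precedes all of $U(y)$ in $\pi$, then $\pi\in\Lin(P')$, and we send $\pi$ to itself.

Otherwise, $y$, $z$, $x$ appear in this order for some $z\in U(y)$, and we interchange $x$ and $y$ in $\pi$. Now $x$ comes after $D(y)\supseteq D(x)$ and before $U(y)$, while $y$ comes after $D(y)$ and before $U(x)$. So the result lies in $\Lin(P')$. Its word is that of $\pi$, because $x$ and $y$ have consecutive labels and are not adjacent in $\pi$.

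In the image, $y$ precedes all of $U(y)$ in the first case and not in the second. The map is therefore injective, and Theorem~\ref{thm:expansion} applies.
\end{proof}

\begin{proposition}\label{pro:moves}
Suppose that $P$ and $P'$ have diagrams with the same length and signs, and that the intervals of $P'$ are obtained from those of $P$ by a move. Then $P\leqF P'$.
\end{proposition}

\begin{proof}
Let $[a,b]$ be the core, and apply Lemma~\ref{lem:labels} with $t=a+\frac12$. The one or two elements being moved have $v_t=0$ both before and after the move, and the other values do not change. So a single labeling serves for both posets, and we can give the moved elements consecutive labels. An enlargement only removes order relations. A crossing satisfies the hypotheses of Lemma~\ref{lem:exchange}, where $y$ is the element whose interval is the core.
\end{proof}

\subsection{Deleting a point}

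Our third operation changes the length of a diagram. To \emph{delete} an inner point $g$, change every left endpoint $g$ to $g-1$ and every right endpoint $g$ to $g+1$. Then remove $g$, and renumber the other points consecutively, keeping their signs.

\begin{proposition}\label{pro:delete}
Deleting an inner point from a diagram of $P$ gives a diagram of a labeled poset $P'$ with $P\leqF P'$.
\end{proposition}

\begin{proof}
If $\eps_{g-1}\neq\eps_{g+1}$, then one of these signs differs from $\eps_g$. So some element has interval $[g-1,g]$ or $[g,g+1]$, and its new interval is $[g-1,g]$. The other requirements of Definition~\ref{def:diagram} are inherited, so the result is a diagram.

Every order relation of $P'$ holds in $P$. Moreover, the function $v_{g-1/2}$ of the new diagram is obtained from the function $v_g$ of the old one by rounding each value toward zero. Rounding is weakly increasing, so a labeling that sorts by the old function also sorts by the new one. By Lemma~\ref{lem:labels} it serves for both posets, and $\Lin(P)\subseteq\Lin(P')$ gives the result.
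\end{proof}

\section{Necessary and sufficient conditions}\label{sec:classes}

We now have everything needed to describe the $F$-positivity order on two classes of labeled posets.

\subsection{Interval orders}

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be fair interval orders with $n$ elements, with any choice of diagrams. The following are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}
\item $P\leqF Q$;
\item $\Fsupp(P)\subseteq\Fsupp(Q)$;
\item the greedy map is a comparison map from $Q$ to $P$;
\item there is a comparison map from $Q$ to $P$.
\end{enumerate}
If $P$ and $Q$ are naturally labeled, these are also equivalent to each of:
\begin{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}
\setcounter{enumi}{4}
\item $\overline P\leqM\overline Q$;
\item $\Msupp(\overline P)\subseteq\Msupp(\overline Q)$.
\end{enumerate}
\end{theorem}

With canonical diagrams, (3) can be checked in time polynomial in $n$, although (1) involves $2^{n-1}$ coefficients.

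\begin{proof}
The implication (1)$\Rightarrow$(2) is immediate, and (2)$\Rightarrow$(3) is Proposition~\ref{pro:necessary}. Clearly (3)$\Rightarrow$(4).

\textbf{(4)$\Rightarrow$(1).} Let $\psi$ be a comparison map. Delete, one at a time, the points of $P$ outside the image of $\psi$. By Proposition~\ref{pro:delete}, the resulting labeled poset $P'$ satisfies $P\leqF P'$. In terms of the original intervals, $x<y$ in $P'$ exactly when $b(x)\leq\psi(g)\leq a(y)$ for some $g$. If this relation is an edge, its sign is $\eps^P_{\psi(g)}=\eps^Q_g$.

We now redraw $P'$ using the points and signs of $Q$. Give $x$ the interval with endpoints
\[
a'(x)=\max\{g:\psi(g)\leq a(x)\},\qquad b'(x)=\min\{g:\psi(g)\geq b(x)\}.
\]
Since $\psi$ is weakly increasing, $a'(x)<b'(x)$, and the multiset $\A$ of these intervals satisfies
\[
\rho_\A(f,g)=\rho_P(\psi(f),\psi(g))\geq\rho_Q(f,g).
\]
Any multiset $\A'$ with $\rho_{\A'}\geq\rho_Q$ contains every interval $[g-1,g]$ that occurs in $Q$, and so forms a diagram with the signs of $Q$. In particular $\A$ does. It is a diagram of $P'$, because $b'(x)\leq g\leq a'(y)$ is equivalent to $b(x)\leq\psi(g)\leq a(y)$.

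By Lemma~\ref{lem:bruhat}, a sequence of moves turns $\A$ into the intervals of $Q$, and each stage is a diagram by the preceding paragraph. Proposition~\ref{pro:moves} gives $P'\leqF Q$.

\textbf{(1)$\Rightarrow$(5)$\Rightarrow$(6)$\Rightarrow$(2).} Reversing a labeling complements all descent sets. Hence (1) gives $\overline P\leqF\overline Q$, which implies (5) and then (6). For natural labelings, (6) is equivalent to (2) by Lemma~\ref{lem:natural}.
\end{proof}

\begin{example}
For the posets of Figure~\ref{fig:diagrams}, the identity is a comparison map. Indeed, crossing $[1,2]$ with $[0,3]$ turns $P$ into $Q$. These are caterpillars with different spine lengths, and the inequality $P\leqF Q$ is \cite[(7.1)]{LeMc22}, where it required a separate argument.

For a negative example, the naturally labeled posets of \cite[Remark~6.5]{LeMc22} have diagrams
\[
P:\ [0,1],[0,2],[1,4],[2,3],[3,4],\qquad Q:\ [0,1],[0,3],[1,2],[2,3],[2,3].
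\]
The greedy map has $\psi(1)=1$ and $\psi(2)=3$. Since $\rho_Q(2,3)=2$ and $\rho_P(3,4)=1$, we see that $P\not\leqF Q$.
\end{example}

\begin{corollary}\label{cor:distinguish}
Fair interval orders with $n$ elements and the same $F$-support are isomorphic as labeled posets. In particular, $K_P$ distinguishes fair interval orders.
\end{corollary}

\begin{proof}
Use canonical diagrams, and take comparison maps $\psi$ from $Q$ to $P$ and $\chi$ from $P$ to $Q$. For $\theta=\psi\circ\chi$, we have $\rho_P(0,g)\leq\rho_P(0,\theta(g))$ and $\rho_P(g,h_P)\leq\rho_P(\theta(g),h_P)$. The first inequality gives $\theta(g)\geq g$ and the second gives $\theta(g)\leq g$. Likewise $\chi\circ\psi$ is the identity. So $\psi$ and $\chi$ are increasing bijections, hence identity maps. The signs therefore agree and $\rho_P=\rho_Q$, and $\rho$ determines the intervals by inclusion--exclusion.
\end{proof}

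The criterion simplifies when $Q$ is a \emph{semiorder}, that is, an interval order in which no element is incomparable to all members of a 3-element chain. Let $d_1(P)\leq\dots\leq d_n(P)$ be the numbers $|D(x)|$, for $x\in P$, in increasing order.

\begin{corollary}\label{cor:semiorder}
Let $P$ be an interval order and $Q$ a semiorder, both naturally labeled and with $n$ elements. Then $P\leqF Q$ if and only if $d_i(P)\geq d_i(Q)$ for all $i$.
\end{corollary}

\begin{proof}
Use canonical diagrams, and let $\psi_0(g)$ be the least $\gamma$ with $\rho_P(0,\gamma)\geq\rho_Q(0,g)$. The stated inequalities say that, for each $d$, at least as many elements have $|D(x)|\geq d$ in $P$ as in $Q$. Since $|D(x)|=\rho(0,a(x))$, it is enough to test $d=\rho_Q(0,g)$, and the condition becomes
\begin{equation}\label{equ:semi}
\rho_Q(g,h_Q)\leq\rho_P(\psi_0(g),h_P)\qquad\text{for all }g.
\end{equation}
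Any comparison map is pointwise at least $\psi_0$, so \eqref{equ:semi} is necessary.

Assume \eqref{equ:semi}. Then $\psi_0$ sends inner points to inner points, and so preserves signs. Suppose that $\rho_Q(f,g)\geq1$. No $z\in Q$ has both $a(z)<f$ and $b(z)>g$. Indeed, such a $z$ would be incomparable to the chain formed by an element ending at $f$, an element inside $[f,g]$, and an element starting at $g$. Hence
\begin{align*}
\rho_Q(f,g)&=\rho_Q(0,g)+\rho_Q(f,h_Q)-n\\
&\leq\rho_P(0,\psi_0(g))+\rho_P(\psi_0(f),h_P)-n\leq\rho_P(\psi_0(f),\psi_0(g)),
\end{align*}
and $\psi_0$ is a comparison map.
\end{proof}

\subsection{Sharpness}

We next test the hypotheses of Theorem~\ref{thm:main}. Let $\zig$ be the naturally labeled zigzag of Figure~\ref{fig:diagrams}.

\begin{proposition}\label{pro:sharp}
In each of the following settings, there are $P$ and $Q$ with $\Fsupp(P)\subseteq\Fsupp(Q)$ but $P\not\leqF Q$:
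\begin{enumerate}
\item both are naturally labeled and $Q$ is an interval order;
\item both are naturally labeled and $P$ is an interval order;
\item both are labelings of the same caterpillar poset, and $Q$ is naturally labeled.
\end{enumerate}
Moreover, let $\mathcal C$ be a class of posets that contains $\zig$ and is closed under induced subposets. Then $F$-positivity and $F$-support containment agree on the naturally labeled members of $\mathcal C$ if and only if every member is an interval order.
\end{proposition}

\begin{proof}
Let $\zig'$ be $\zig$ with its middle edge made strict. Theorem~\ref{thm:expansion} gives
\begin{gather*}
K_\zig=F_\emptyset+F_{\{1\}}+F_{\{2\}}+F_{\{3\}}+F_{\{1,3\}},\\
K_{\twotwo}=K_\zig+F_{\{2\}},\qquad K_{\zig'}=K_\zig+F_{\{2\}}-F_\emptyset.
\end{gather*}
With $Q=\zig$, we may take $P=\twotwo$ for (a) and $P=\zig'$ for (c). If $\mathcal C$ has a member that is not an interval order, then it contains $\twotwo$. So the last assertion follows from this example and Theorem~\ref{thm:main}.

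For (b), let $P$ be the set $[6]$, with $i$ below $j$ when $j-i\geq3$. Let $Q$ have elements $u_1,u_2,x_1,x_2,y_1,y_2$, with relations $u_1<u_2$ and $x_i<y_j$ for all $i$ and $j$. We compare supports using Lemma~\ref{lem:natural}. Antichains of $P$ have at most three elements. So any set of steps that cuts a linear extension of $P$ into antichains contains $\{3\}$, $\{1,4\}$, $\{2,4\}$ or $\{2,5\}$. Each of these four sets, and hence each of their supersets, cuts some linear extension of $Q$ into antichains:
\[
u_1x_1x_2\,|\,u_2y_1y_2,\quad u_1\,|\,u_2x_1x_2\,|\,y_1y_2,\quad x_1x_2\,|\,u_1y_1\,|\,u_2y_2,\quad x_1x_2\,|\,u_1y_1y_2\,|\,u_2.
\]
Thus $\Fsupp(P)\subseteq\Fsupp(Q)$.

The coefficient of $M_{\{2,4\}}$ counts nested pairs of order ideals of sizes $2$ and $4$. The 4-element ideals of $P$ are $1234$, $1235$, $1236$ and $1245$. They contain $4$, $3$, $3$ and $2$ ideals of size $2$, respectively. Those of $Q$ are $u_1u_2x_1x_2$, $u_1x_1x_2y_1$, $u_1x_1x_2y_2$ and $x_1x_2y_1y_2$, which contain $4$, $3$, $3$ and $1$. Since $12>11$, even $P\leqM Q$ fails.
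\end{proof}

\subsection{Caterpillar-like posets}

Fix a chain $c_1\prec\dots\prec c_k$, the \emph{spine}, in which $c_i\prec c_{i+1}$ has an arbitrary sign $\sigma_i$. Put $\sigma_0=\sigma_k=+1$. Call an integer interval $[a,b]\subseteq[0,k+1]$ \emph{wide} if at least two of $\sigma_a,\dots,\sigma_{b-1}$ equal $+1$.

A multiset of wide intervals determines a \emph{caterpillar-like poset}, with one \emph{foot} $e$ for each interval $[a(e),b(e)]$. The foot covers $c_{a(e)}$ if $a(e)\geq1$, and is covered by $c_{b(e)}$ if $b(e)\leq k$. These edges, the \emph{legs}, are weak, and the spine edges and legs are the only edges. Thus two feet satisfy $e<e'$ exactly when $b(e)\leq a(e')$. Let $\varphi_P(a,b)$ be the number of feet of $P$ whose interval is contained in $[a,b]$.

These signs come from a labeling. Cut the spine at its weak edges, give higher pieces larger labels, and let the labels decrease upward within each piece. For each foot $e$, choose $j$ with $a(e)\leq j<b(e)$ and $\sigma_j=+1$. Insert the label of $e$ anywhere above those of $c_1,\dots,c_j$ and below those of $c_{j+1},\dots,c_k$.

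The underlying poset is an interval order, as one sees by assigning $[2i-1,2i]$ to $c_i$ and $[2a(e),2b(e)-1]$ to $e$. When the spine is weak, wide just means $b-a\geq2$, and we obtain the class proposed in \cite[Section~7]{LeMc22}. Theorem~\ref{thm:main} compares any two posets of the same size in that class. When the spine is mixed, the labeling need not be fair. Even so, there is a simple criterion if $P$ and $Q$ share their spine.

\begin{theorem}\label{thm:caterpillar}
Let $P$ and $Q$ be caterpillar-like posets with the same labeled spine and the same number of feet. The following are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}
\item $P\leqF Q$;
\item $\Fsupp(P)\subseteq\Fsupp(Q)$;
\item $\varphi_Q(a,b)\leq\varphi_P(a,b)$ for all $0\leq a<b\leq k+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, (1)$\Rightarrow$(2) is immediate.

\textbf{(3)$\Rightarrow$(1).} By Lemma~\ref{lem:bruhat}, moves turn the intervals of the feet of $P$ into those of $Q$. All intervals stay wide, since each new one contains the core. For a given move, choose a unit interval $[j,j+1]$ in the core with $\sigma_j=+1$. Use this $j$ to label the feet being moved, giving them consecutive labels. The same labeling then serves before and after the move. An enlargement only removes order relations, and Lemma~\ref{lem:exchange} applies to a crossing.

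\textbf{(2)$\Rightarrow$(3).} We may assume that $[a,b]$ is wide, since otherwise both sides vanish. Let $a^*<b^*$ be the least and greatest $j$ with $a\leq j<b$ and $\sigma_j=+1$. In $P$, let $Z_P$ consist of $c_{a^*+1},\dots,c_{b^*}$ and the feet counted by $\varphi_P(a,b)$. Define $Z_Q$ in the same way. We must show that $|Z_Q|\leq|Z_P|$.

Let $w$ be the word of some $\pi\in\Lin(Q)$. Let $s$ be the length of the shortest prefix of $w$ containing $(\sigma_1,\dots,\sigma_{a-1},+1)$ as a subsequence, with $s=0$ if $a=0$. Let $s'$ be the length of the shortest suffix containing $(+1,\sigma_b,\dots,\sigma_{k-1})$, with $s'=0$ if $b=k+1$. If $a\geq1$, every element of the nonempty set $Z_Q$ is reached from $c_a$ by an upward chain with a weak edge. By Lemma~\ref{lem:steps}(a), $s$ exists and no element of $Z_Q$ is among the first $s$ entries of $\pi$. Dually, none is among the last $s'$. Hence
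\begin{equation}\label{equ:middle}
|Z_Q|\leq n-s-s'.
\end{equation}

We now build a linear extension of $P$ for which $s+s'$ is large. The complement of $Z_P$ is $G\cup H$, where
\[
G=\{c_1,\dots,c_{a^*}\}\cup\{e:a(e)<a\},\qquad H=\{c_{b^*+1},\dots,c_k\}\cup\{e:b(e)>b\}.
\]
If $a=0$, then $G$ is empty. Otherwise, partition $G$ into blocks $B_1,\dots,B_a$. Put $c_i$ in $B_{\min(i,a)}$. Put a foot with $a(e)=j$ in $B_j$ if $\sigma_j=-1$, and in $B_{j+1}$ if $\sigma_j=+1$.

Consider a leg $e\prec c_m$ with $m\leq a^*$. The interval of $e$ is wide, and $\sigma_j=-1$ for $a\leq j<a^*$, so $a(e)\leq\min(m,a)-2$. Thus $e$ lies in $G$, in a strictly earlier block than $c_m$. Spine edges and legs $c_j\prec e$ also respect the order of the blocks. Hence each $B_1\cup\dots\cup B_i$ is an order ideal of $P$.

For $i<a$, the only edges inside $B_i$ are legs $c_i\prec e$, and these occur only if $\sigma_i=-1$. So $B_i$ has no edge of sign $\sigma_i$. The only edges inside $B_a$ are strict spine edges. By Lemma~\ref{lem:steps}(b), we can list the blocks in order so that no step inside $B_i$ equals the $i$th term of $(\sigma_1,\dots,\sigma_{a-1},+1)$. In any linear extension beginning with this list, induction on $i$ shows that the $i$th term of an occurrence of this subsequence is at step $|B_1|+\dots+|B_i|$ or later.

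Dually, $H$ is upward closed and has a partition into blocks with the corresponding properties. Remove the elements of $G$ from these blocks. They remain differences of order ideals and gain no edges, and empty blocks do not affect the induction. List $G$ first, then $Z_P$ in any compatible order, and then $H\setminus G$ by its blocks. This is a linear extension of $P$, so by (2) its word is a word of $Q$. For this word, $s\geq|G|$ and $s'\geq|H\setminus G|$. Now \eqref{equ:middle} gives $|Z_Q|\leq n-|G\cup H|=|Z_P|$.
\end{proof}

\begin{remark}
With one foot, (3) says that the interval of $P$ is contained in that of $Q$. This is the criterion of \cite[Theorem~6.1]{LeMc22}. For caterpillars, every interval has $a=0$ or $b=k+1$, so only $\varphi(a,k+1)$ and $\varphi(0,b)$ can be nonzero. Lexicographic order sorts both endpoints at once, and (3) becomes the termwise containment of \cite[Theorem~6.2]{LeMc22}.

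In general, termwise containment is too strong. On a weak spine with $k=4$, the poset with feet $[0,5],[2,4]$ is below the one with feet $[0,4],[2,5]$, although $[0,5]$ lies in neither of the latter intervals.
\end{remark}

\begin{remark}
In a caterpillar whose first and last spine edges are weak, every foot is automatically wide. So Theorem~\ref{thm:caterpillar} covers all such caterpillars with weak legs, whatever the other spine edges are. Wideness cannot be dropped: \cite[Remark~6.3]{LeMc22} shows that, on a strict spine, the single feet $[1,k+1]$ and $[0,k]$ give the same enumerator.
\end{remark}

\section{Open problems}\label{sec:open}

Our results do not cover all labelings, nor the order $\leqM$ for natural labelings. We end with three questions in these directions.

\begin{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}
\item In Proposition~\ref{pro:sharp}(c), it is $P$ that is not fair. Does support containment imply $P\leqF Q$ when $P$ is a fair interval order and $Q$ is an interval order with an arbitrary labeling?

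\item For caterpillars with arbitrary strict and weak edges, a criterion for $\leqF$ must use more than supports. Can $P\leqF Q$ still be decided in polynomial time for this class?

\item For naturally labeled interval orders, $P\leqM Q$ is strictly weaker than $P\leqF Q$ \cite[Remark~6.5]{LeMc22}. Can it also be read from the diagrams?
\end{enumerate}

\end{document}
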